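\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sg}{\mathsf{g}}
\numberwithin{equation}{section}

\begin{document}

\title[The weakly dispersive KP-I equation]{The Cauchy problem for the weakly dispersive KP-I equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu, Kenig and Tataru showed that the KP-I equation is globally well-posed in its energy space. We prove that this remains true when $\partial_x^3$ is weakened to $-D_x^\alpha\partial_x$, for every $\alpha$ in the mass-subcritical range $\frac43<\alpha<2$. In particular, smooth solutions do not blow up. For the critical value $\alpha=\frac43$ we obtain local well-posedness in the energy space, and global well-posedness below the mass given by the sharp Gagliardo--Nirenberg inequality.
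\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili equations \cite{KP} describe long waves which travel mainly in one direction and vary slowly in the transverse one. The same transverse correction can be added to other one-dimensional models. Starting from the fractional Korteweg--de Vries equation, one is led to the fractional KP-I equation
\begin{equation}\label{KP}
\left\{\begin{array}{l}
\partial_tu-D_x^\alpha\partial_xu-\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\\
u(0,x,y)=u_0(x,y),
\end{array}\right.
\end{equation}
where $(x,y)\in\R^2$, $u$ is real-valued and $D_x^\alpha$ has symbol $|\xi|^\alpha$. The value $\alpha=2$ gives the KP-I equation. Formally, the flow preserves the mass $\int u^2$ and the energy
\begin{equation}\label{energy}
\mathcal E(u)=\frac12\mathcal K(u)-\frac16\int u^3,\qquad
\mathcal K(u)=\|D_x^{\frac\alpha2}u\|_{L^2}^2+\|\partial_x^{-1}\partial_yu\|_{L^2}^2 .
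\end{equation}
The energy space $E$ is the space of real functions with $\|u\|_E^2=\|u\|_{L^2}^2+\mathcal K(u)<\infty$. The scaling $\lambda^\alpha u(\lambda^{\alpha+1}t,\lambda x,\lambda^{1+\alpha/2}y)$ preserves the mass exactly when $\alpha=\frac43$. Accordingly, the inequality
\begin{equation}\label{GN}
\int u^3\le C_\alpha\|u\|_{L^2}^{\frac52-\frac2\alpha}\,\mathcal K(u)^{\frac1\alpha+\frac14},
\end{equation}
in which $C_\alpha$ denotes the best constant, shows that the conservation laws control the norm of $E$ for all data when $\alpha>\frac43$. One therefore expects solutions to be global in this range. What has been missing is a local theory at the level of $E$.

For the KP-II equation, where the transverse term has the opposite sign, there are no resonant triples of waves. Bourgain \cite{Bo} used this to prove global well-posedness in $L^2$, and Hadac \cite{Ha} extended the result to weaker dispersion, down to $\alpha>\frac43$. For KP-I resonances do occur, and Molinet, Saut and Tzvetkov \cite{MST1} showed that Picard iteration fails in the anisotropic Sobolev spaces. Global solutions were first built with the help of a higher conservation law \cite{MST2,Ke}. Ionescu, Kenig and Tataru \cite{IKT} then reached the energy space by using Bourgain spaces on frequency-dependent time intervals, together with a trilinear estimate for resonant waves. The regularity needed for the local theory was lowered in \cite{GPW,Guo,KSS}, and Guo and Molinet \cite{GM} proved unconditional uniqueness in the energy space. Stronger dispersion, $\alpha>2$, is treated in \cite{SS,KSS}.

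Much less is available for $\alpha<2$, where no higher conservation law is known. Linares, Pilod and Saut \cite{LPS} proved local well-posedness for data such that $(1+D_x^s)u_0$ and $\partial_x^{-1}\partial_yu_0$ belong to $L^2$, with $s>2-\frac\alpha4$. This exceeds the energy regularity $\frac\alpha2$ by more than half a derivative, and by a full derivative at $\alpha=\frac43$. As far as we know, neither global regularity for large data nor well-posedness in $E$ has been established for any $\alpha<2$.

Our purpose is to prove both in the whole mass-subcritical range. We write $\mathcal H^\infty=\partial_xH^\infty(\R^2)$, which is a dense subspace of $E$.

\begin{theorem}\label{main}
Let $\frac43\le\alpha<2$. \\
\underline{Existence:} For every $u_0\in E$ there are $T=T(\|u_0\|_E)>0$ and a solution
\[
u\in C([0,T];E)\cap Y_T
\]
of \eqref{KP}. It conserves mass and energy, and it stays in $\mathcal H^\infty$ if $u_0\in\mathcal H^\infty$. The time $T$ can be taken arbitrarily large, and $u$ extends to an element of $C_b(\R;E)$, in the following cases:
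\[
\begin{array}{ll}
i)&\alpha>\frac43;\\[1mm]
ii)&\alpha=\frac43\ \text{ and }\ \|u_0\|_{L^2}<3/C_{4/3}.
\end{array}
\]
\underline{Uniqueness:} There is no other solution with the same data in $L^\infty(0,T;E)\cap Y_T$.

Furthermore, the map $u_0\mapsto u$ is continuous from each ball of $E$ into the corresponding space $C([0,T];E)$. In cases $i)$ and $ii)$ it is continuous for every $T$.
\end{theorem}

The space $Y_T$ is introduced in Subsection \ref{FS}, and the notion of solution in Subsection \ref{Not}.

\begin{remark}
Smooth solutions with data in a bounded subset of $E$ are bounded in $Y_T$ on the interval of local existence. Hence the theorem contains uniqueness among limits of smooth solutions. The proof also shows, in case $i)$, that $u_0\mapsto u(t)$ is sequentially continuous for the weak topology of $E$.
\end{remark}

\begin{remark}
Condition $ii)$ is the analogue of Weinstein's condition \cite{We} for the critical Schr\"odinger equation. We make no claim about the long-time behaviour of larger masses, about $\alpha<\frac43$, or about uniqueness in $L^\infty(0,T;E)$ alone.
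\end{remark}

Our starting point is the way in which Molinet and Pilod \cite{MP} treat the Benjamin--Ono equation in $L^2$. They never try to place the solution $u$ in a Bourgain space $X^{0,\frac12}$. They use only a bound in physical space, $u\in L^4_{t,x}$, and the bound $u\in X^{-1,1}$ which follows from it through the equation. Their key estimate is arranged so that these two pieces of information suffice. In particular, $\widehat u$ is not replaced by its modulus where the physical bound is needed. We follow this scheme. The part of $u$ with $x$-frequency $N$ is measured in a physical norm and in a space of type $X^{-\frac23,1}+X^{-\frac3{10},\frac12}$, whose first summand comes from an $L^2$ bound on the nonlinearity. Sum spaces of this kind were used by Molinet and Vento \cite{MV}.

In \cite{MP} the physical bound is supplied by a gauge transformation, and we have none for \eqref{KP}. We use instead the fact that the worst term, $u_{low}\partial_xu_{high}$, moves mass only in the $x$ direction. It is therefore almost invisible to the density $\int u_{high}^2\,dx$. Our physical norm is the largest flux of this density through a curve of the $(t,y)$ plane transverse to its velocity. It can be propagated by an energy estimate. Moreover, two functions with bounded flux and different velocities satisfy the same bilinear estimate as free waves (Lemma \ref{mirsky}). This gives the $L^2$ bound on the nonlinearity. It also lets us sum the resonant trilinear estimate over small cells of the $(t,y)$ plane with an acceptable loss (Proposition \ref{tri}).

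Several ingredients come from elsewhere. Bilinear estimates for nonlinear solutions were derived from local conservation laws by Planchon and Vega \cite{PV} and by Ifrim and Tataru \cite{IT}. Energy flux was combined with localization to cells by Klainerman, Rodnianski and Tao \cite{KRT}. The proof of Lemma \ref{mirsky} is a continuous form of Mirsky's argument on chains and antichains \cite{Mi}; see \cite{ACP} for related arguments in the plane. Estimating differences at negative regularity with a low-frequency weight goes back, for KP-I, to \cite{IKT,GM,KSS}.

Section 2 sets up the function spaces and collects the linear and transversality estimates. Section 3 contains the trilinear estimate and the a priori bounds. Theorem \ref{main} is proved in Section 4. The appendix proves the estimate for resonant waves used in Section 3.

\section{Notation, function spaces and preliminary estimates}

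\subsection{Notation}\label{Not}
We put $\beta=\frac\alpha2\in[\frac23,1)$. Implicit constants may depend on $\alpha$. The variables dual to $(t,x,y)$ are $(\tau,\xi,\eta)$, and
\[
\omega(\xi,\eta)=\xi|\xi|^\alpha+\eta^2/\xi,\qquad \sigma=\tau-\omega(\xi,\eta),\qquad \mu=\eta/\xi .
\]
We call $\sigma$ the \emph{modulation} and $\mu$ the \emph{slope}. The \emph{spectrum} of a function is the support of its Fourier transform in $(x,y)$. The group $S(t)$ has symbol $e^{it\omega}$, and $\D=\partial_t-D_x^\alpha\partial_x-\partial_x^{-1}\partial_y^2$ has symbol $i\sigma$. The space $H^{s,0}$ has norm $\|(1+|\xi|)^s\widehat f\|_{L^2}$. We write $1_T$ for the indicator function of $\{0\le t\le T\}$.

The letters $K,M,N$ denote elements of $2^{\Z}$, and $N_+=\max(N,1)$, $N_-=\min(N,1)$. Fix an even function $\chi_0\in C_0^\infty([-2,2])$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R_+$. Let $P_N$ have symbol $\chi_0(\xi/N)-\chi_0(2\xi/N)$. For real $L>0$, let $Q_{\le L}$ have symbol $\chi_0(\sigma/L)$, and $Q_{>L}=1-Q_{\le L}$. Sums over $L$ run over dyadic $L\ge1$, with
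\[
Q_1=Q_{\le1},\qquad Q_L=Q_{\le L}-Q_{\le L/2}\quad(L\ge2),\qquad Q_{<L}=Q_{\le L}-Q_L .
\]
These operators are uniformly bounded on $L^\infty_tL^2_{x,y}$. We also fix a real Schwartz function $\chi$ with $\widehat\chi$ supported in $[-1,1]$ and $\int\chi^3=1$.

We shall localize in slope as well. Let
\[
\Sigma(N,m,d)=\{N/2\le|\xi|\le2N,\ |\mu-m|\le d\}.
\]
The linear map $(\xi,\eta)\mapsto(\xi/N,(\eta-m\xi)/(Nd))$ sends this set to $\Sigma(1,0,1)$. Consequently, on functions with spectrum in $\Sigma(N,m,20d)$, the operators
\begin{equation}\label{kernels}
N^{-1}\partial_x,\qquad (Nd)^{-1}(\partial_y-m\partial_x),\qquad d^{-1}(\partial_x^{-1}\partial_y-m)
\end{equation}
act as convolutions with real kernels whose $L^1$ norms are at most an absolute constant $C_0\ge1$. We set $A=2C_0$. Then we fix $\kappa>0$ such that $A\kappa$ is sufficiently small in terms of $\alpha$.

Let $0\le\psi\in C_0^\infty([-1,1])$ satisfy $\sum_{j}\psi(\cdot-j)=1$. A \emph{sector} is a pair $\Lambda=(N,j)$ with $j\in\Z$. We associate with it
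\[
d_N=\kappa N_+^\beta,\qquad \mu_\Lambda=jd_N,\qquad
\Sigma_\Lambda=\Sigma(N,\mu_\Lambda,d_N),\qquad \Sigma^*_\Lambda=\Sigma(N,\mu_\Lambda,20d_N),
\]
and the multiplier $P_\Lambda=P_{N,j}=\psi(\mu/d_N-j)P_N$. The $P_\Lambda$ sum to the identity and have real kernels, bounded in $L^1$. The set $\Sigma_\Lambda$ has area $\sim N^2d_N$, and on it $1+|\xi|^\beta+|\mu|\gtrsim N_+^\beta(1+|j|)$. The Bernstein and Cauchy--Schwarz inequalities thus give, for $2\le p\le\infty$,
\begin{equation}\label{bern}
\|P_{N,j}f\|_{L^p}\lesssim(N^2d_N)^{\frac12-\frac1p}\|P_{N,j}f\|_{L^2},\qquad
\sum_j\|P_{N,j}f\|_{L^2}\lesssim N_+^{-\beta}\|P_Nf\|_E .
\end{equation}
Since $\beta\ge\frac23$, we get $\|P_Nf\|_{L^4}\lesssim\|P_Nf\|_E$, and $E\hookrightarrow L^4$ by the Littlewood--Paley theorem.

By a \emph{solution} on $[0,T]$ we mean a function $u\in L^\infty(0,T;E)$ such that
\begin{equation}\label{duh}
u(t)=S(t)u_0-\frac12\int_0^tS(t-t')\partial_x(u^2)(t')\,dt'
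\end{equation}
in $H^{-1,0}$. Such a function is weakly continuous with values in $E$.

Finally, the Galilean transformation $v\mapsto v(t,x-my+m^2t,y-2mt)$ changes $\mu$ into $\mu-m$. It preserves $\xi$, $\sigma$, products and Lebesgue measure, and it turns the vector field
\[
V_m=\partial_t-2m\partial_y
\]
into $\partial_t$. We use it to normalize a given slope to $0$.

\subsection{Function spaces}\label{FS}
For $v=v(t,x,y)$ we write $\rho_v(t,y)=\int|v|^2dx$. Let $\A_{m,d}$ be the set of $C^1$ functions $a=a(t,y)$ with values in $[0,1]$ and bounded gradient such that
\begin{equation}\label{cone}
V_ma\ge2Ad\,|\partial_ya|,
\end{equation}
or equivalently, $V_na\ge0$ whenever $|n-m|\le Ad$. The \emph{flux norm} is
\[
\|v\|_{Z_{m,d}}^2=\sup_{a\in\A_{m,d}}\int_{\R^2}\rho_v\,V_ma\,dt\,dy .
\]
It is translation invariant and increases with $\rho_v$. Taking $a=a(t)$ shows that it dominates the norm of $L^\infty_tL^2_{x,y}$. Moreover,
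\begin{equation}\label{widen}
\|v\|_{Z_{m',2d'}}\le2\|v\|_{Z_{m,d}}\qquad\text{if } d\le d'\text{ and }|m-m'|\le d',
\end{equation}
because every $a\in\A_{m',2d'}$ belongs to $\A_{m,d}$ and satisfies $V_{m'}a\le2V_ma$.

The modulation is measured by
\[
\|v\|_{X_N}=\sup_{L>0}\Big(N_+^{\frac23}L^{-1}+N_+^{\frac3{10}}L^{-\frac12}\Big)^{-1}\|Q_{>L}v\|_{L^2},
\]
and by the auxiliary norms
\[
\|v\|_{X^{\frac12,1}}=\sum_LL^{\frac12}\|Q_Lv\|_{L^2},\qquad
\|F\|_{X^{-\frac12,\infty}}=\sup_LL^{-\frac12}\|Q_LF\|_{L^2}.
\]
For $\Lambda=(N,j)$ we put $Z_\Lambda=Z_{\mu_\Lambda,d_N}$ and
\[
\|v\|_{Y_\Lambda}=\|v\|_{Z_\Lambda}+\|v\|_{X_N}.
\]
Given $T$, let $Y_\Lambda(T)$ be the space of real functions of finite $Y_\Lambda$ norm which have spectrum in $\Sigma_\Lambda^*$ and vanish for $t\notin[0,T]$. We denote by $\|F\|_{Y'_\Lambda}$ the supremum of $|\int Fg|$ over the unit ball of $Y_\Lambda(T)$.

To sum over sectors, we use for nonnegative sequences the norms
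\[
|\mathsf c|_s=\sup_NN_+^s\sum_j\mathsf c_{N,j}\quad(s\ge0),\qquad
|\mathsf c|_\flat=\sup_NN^{-\frac12}\Big(\sum_j\mathsf c_{N,j}^2\Big)^{\frac12}.
\]
The second one will serve for differences of solutions. For $s\ge0$ or $s=\flat$, the quantities $\|f\|_{B^s}$, $\|u\|_{Z^s_T}$ and $\|u\|_{Y^s_T}$ are the norms $|\cdot|_s$ of the sequences
\[
\|P_\Lambda f\|_{L^2},\qquad \sz_\Lambda(u)=\|1_TP_\Lambda u\|_{Z_\Lambda},\qquad \sy_\Lambda(u)=\|1_TP_\Lambda u\|_{Y_\Lambda},
\]
respectively. We omit $s$ when $s=\frac23$. This defines the space $Y_T$ of Theorem \ref{main}. By \eqref{bern}, $\|f\|_B\lesssim\|f\|_E$.

\subsection{Linear estimates}

\begin{lemma}\label{lin}
Let $I=[t_0,t_1]$. Let $v\in C(I;L^2)$ be real, with spectrum in $\Sigma(N,m,20d)$, and suppose that $\D v=F\in L^1(I;L^2)$. Then
\begin{equation}\label{flux}
\|1_Iv\|_{Z_{m,d}}^2\le2\|v(t_0)\|_{L^2}^2+4\sup_{a\in\A_{m,d}}\Big|\int_{I\times\R^2}(1-a)vF\Big| .
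\end{equation}
If moreover $|I|\le1$ and $1_IF=F'+F''$, then
\begin{equation}\label{mod}
\|1_Iv\|_{X_N}\lesssim\|v\|_{L^\infty_IL^2}+N_+^{-\frac23}\|F'\|_{L^2}+N_+^{-\frac3{10}}\|F''\|_{X^{-\frac12,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $D_x^\alpha\partial_x$ and $\partial_x^{-1}$ are skew-adjoint in $x$, so
\[
V_m\rho_v=2\partial_y\int v\,(\partial_x^{-1}\partial_y-m)v\,dx+2\int vF\,dx .
\]
In particular $V_m\rho_v\in L^1(I\times\R)$. The integral of $V_ma$ along a line $y=y_0-2mt$ is at most $1$. Hence
\[
\|1_Iv\|_{Z_{m,d}}^2\le\int\sup_{t\in I}\rho_v(t,y_0-2mt)\,dy_0<\infty .
\]
Multiplying the identity by $1-a$ and integrating by parts, we find
\[
\int_{I\times\R}\rho_vV_ma\le\|v(t_0)\|_{L^2}^2+2\int_{I\times\R^2}\partial_ya\;v\,(\partial_x^{-1}\partial_y-m)v+2\int_{I\times\R^2}(1-a)vF .
\]
By \eqref{cone}, \eqref{kernels} and translation invariance, the middle term is at most $C_0A^{-1}\|1_Iv\|^2_{Z_{m,d}}$. Since $A=2C_0$, \eqref{flux} follows.

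Next, $\D(1_Iv)=1_IF+\delta_{t_0}v(t_0)-\delta_{t_1}v(t_1)$. Therefore, for $L\ge2$,
\[
\|Q_L(1_Iv)\|_{L^2}\lesssim L^{-\frac12}\|v\|_{L^\infty_IL^2}+L^{-1}\|Q_L(1_IF)\|_{L^2}.
\]
Summing geometric series, and using $\|1_Iv\|_{L^2}\le\|v\|_{L^\infty_IL^2}$ for bounded modulations, we obtain \eqref{mod}.
\end{proof}

Take $F=0$ in the lemma and superpose free waves. This gives two consequences. First, if $v$ has spectrum in $\Sigma^*_\Lambda$ and $|I|\le1$, then
\begin{equation}\label{L1L2}
\|1_Iv\|_{Y_\Lambda}\lesssim\|v(t_0)\|_{L^2}+\|\D v\|_{L^1_IL^2}.
\end{equation}
Second, any $v$ can be written as $\int e^{it\lambda}S(t)f_\lambda\,d\lambda$ with $\int\|f_\lambda\|_{L^2}d\lambda\lesssim\|v\|_{X^{\frac12,1}}$, a fact we refer to as \emph{transference}. If $v$ has spectrum in $\Sigma(N,m,20d)$, it follows that
\begin{equation}\label{transf}
\|v\|_{Z_{m,d}}+\|v\|_{X_N}\lesssim\|v\|_{X^{\frac12,1}},
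\end{equation}
the bound on the second term being immediate from the definitions.

The weights $a$ may be very rough. The next lemma shows that they are nevertheless admissible multipliers.

\begin{lemma}\label{mult}
Let $\Lambda=(N,j)$, let $v$ have spectrum in $\Sigma_\Lambda$, and let $I$ be an interval. For $a\in\A_{\mu_\Lambda,d_N}$ set $\widetilde a=\chi_0(D_y/(4Nd_N))a$. Then $\widetilde av$ has spectrum in $\Sigma^*_\Lambda$, and
\[
\|\widetilde av\|_{Y_\Lambda}+\|1_Iv\|_{Y_\Lambda}\lesssim\|v\|_{Y_\Lambda}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu_\Lambda=0$, and we write $d=d_N$. Multiplication by $\widetilde a$ changes $\eta$ by at most $8Nd$, hence $\mu$ by at most $16d$. The flux norm is controlled because $|\widetilde a|\lesssim1$. For $h=(h_t,h_y)$, \eqref{cone} gives
\[
|a(\cdot+h)-a|^2\le|a(\cdot+h)-a|\le\big(|h_t|+|h_y|/d\big)\int_0^1\partial_ta(\cdot+rh)\,dr .
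\]
Thus $\|(a(\cdot+h)-a)v\|_{L^2}\le(|h_t|+|h_y|/d)^{\frac12}\|v\|_{Z_\Lambda}$. The same holds for translates of $a$, and hence, up to a constant, for $\widetilde a$.

Let $a_L=\chi_0(400D_t/L)\chi_0(400dD_y/L)\widetilde a$. Integrating the last bound against the kernel of this multiplier yields
\[
\|(\widetilde a-a_L)v\|_{L^2}\lesssim L^{-\frac12}\|v\|_{Z_\Lambda}.
\]
Since $|\partial_\eta\omega|\le40d$ on $\Sigma_\Lambda^*$, multiplication by $a_L$ changes the modulation by less than $L/4$. Hence $Q_{>L}(a_LQ_{\le L/4}v)=0$, and
\[
\|Q_{>L}(\widetilde av)\|_{L^2}\lesssim\|Q_{>L/4}v\|_{L^2}+L^{-\frac12}\|v\|_{Z_\Lambda}.
\]
The same argument applies to $1_I$, since $\|(1_I(\cdot+h_t)-1_I)v\|_{L^2}^2\le2|h_t|\|v\|_{L^\infty_tL^2}^2$.
\end{proof}

Testing against $1_TQ_Lh$ and using \eqref{transf}, we deduce that for real $F$ with spectrum in $\Sigma_\Lambda$,
\begin{equation}\label{dual}
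\|1_TF\|_{X^{-\frac12,\infty}}\lesssim\|F\|_{Y'_\Lambda}.
\end{equation}
We also need a form of the $L^4$ Strichartz estimate (see \cite{Sa,Ha}).

\begin{lemma}\label{stri}
If $\widehat v$ is supported in $\{N/2\le|\xi|\le2N,\ |\sigma|\le2L\}$, then
\[
\|v\|_{L^4}\lesssim N_+^{\frac1{12}}\Big(L^{\frac12}\|v\|_{L^2}\|v\|_{L^\infty_tL^2}\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Consider the kernel of $S(t)$, smoothly localized to $|\xi|\sim N$. Computing the Gaussian integral in $\eta$ and applying van der Corput's lemma in $\xi$, we bound it by
\[
(N/|t|)^{\frac12}(|t|N^{\alpha-1})^{-\frac12}=N^{1-\beta}|t|^{-1}.
\]
The $TT^*$ argument gives $\|S(t)f\|_{L^4}\lesssim N^{\frac{1-\beta}4}\|f\|_{L^2}$ at these frequencies. By transference,
\[
\|v\|_{L^4}^4\sim\int_\R\|\chi(Lt-p)v\|_{L^4}^4\,dp\lesssim N^{1-\beta}L^2\int_\R\|\chi(Lt-p)v\|_{L^2}^4\,dp .
\]
The last integral is $\lesssim L^{-1}\|v\|_{L^\infty_tL^2}^2\|v\|_{L^2}^2$.
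\end{proof}

\subsection{Resonance and transversality}
Let $(\xi_i,\eta_i)$, $i=1,2,3$, have sum zero, with $\xi_i\ne0$. As $\sum\xi_i=\sum\xi_i\mu_i=0$, we can define
\begin{equation}\label{theta}
\theta=\frac{\mu_1-\mu_2}{\xi_3}=\frac{\mu_2-\mu_3}{\xi_1}=\frac{\mu_3-\mu_1}{\xi_2}.
\end{equation}
A direct computation gives the resonance identity
\begin{equation}\label{res}
\Omega:=\sum_i\omega(\xi_i,\eta_i)=\xi_1\xi_2\xi_3(\Theta^2-\theta^2),\qquad
\Theta^2:=\frac{\sum_i\xi_i|\xi_i|^\alpha}{\xi_1\xi_2\xi_3}\sim\big(\max_i|\xi_i|\big)^{\alpha-2}.
\end{equation}
The size of $\Theta$ can be read from \eqref{G0}. If in addition $\sum\tau_i=0$, then $\sum\sigma_i=-\Omega$.

For resonant waves we use the following inequality of Loomis--Whitney type. It is due to \cite{IKT} for $\alpha=2$ and to \cite{SS} for larger $\alpha$. A proof for our range is given in the appendix.

\begin{lemma}\label{LW}
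There is $c_0>0$ with the following property. Let $N=N_1\ge N_2\ge N_3=K$, and let $\widehat f_i$ be supported in $\{N_i/2\le|\xi|\le2N_i,\ |\sigma|\le L_i\}$, where $L_i\le c_0KN^\alpha$. Then
\[
\Big|\int_{\R^3} f_1f_2f_3\Big|\lesssim K^{-\frac12}N^{\frac{1-3\beta}2}\prod_{i=1}^3L_i^{\frac12}\|f_i\|_{L^2}.
\]
\end{lemma}

For $N\ge1$ the factor in front of the product is at most $(KN)^{-\frac12}$.

Waves of close slopes and very different frequencies are transverse in the $x$ direction.

\begin{lemma}\label{xbil}
Let $K_+\ll N$. Suppose that $f$ has spectrum in $\Sigma_{K,l}$, and $g$ in $\{N/8\le|\xi|\le8N,\ |\mu-\mu_{K,l}|\le N^\beta/16\}$. Then
\[
\|fg\|_{L^2}\lesssim(Kd_K)^{\frac12}N^{-\beta}\|f\|_{X^{\frac12,1}}\|g\|_{X^{\frac12,1}} .
\]
\end{lemma}

\begin{proof}
We may assume that $\mu_{K,l}=0$ and, by transference, that $f$ and $g$ are free waves. By the Cauchy--Schwarz inequality, the square of the best constant is bounded by a multiple of
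\[
\sup_{\tau,\xi,\eta}\int\delta\big(\tau-\omega(\xi_1,\eta_1)-\omega(\xi-\xi_1,\eta-\eta_1)\big)\,d\xi_1\,d\eta_1,
\]
where the two frequencies are restricted to the given spectra. There $|\eta_1|\le2Kd_K$. For fixed $\eta_1$, the variable $\xi_1$ ranges over a bounded number of intervals. Since $\partial_\xi\omega=(\alpha+1)|\xi|^\alpha-\mu^2$, the argument of $\delta$ has derivative $\gtrsim N^\alpha$ in $\xi_1$. The integral is thus $\lesssim Kd_KN^{-\alpha}$.
\end{proof}

Waves of different slopes are transverse in the $y$ direction. Here we need no information at all on the modulation.

\begin{lemma}\label{mirsky}
If $|m-m'|\ge2A(d+d')$, then
\[
\int_{\R^2}\rho_v\,\rho_{v'}\,dt\,dy\le|m-m'|^{-1}\|v\|_{Z_{m,d}}^2\|v'\|_{Z_{m',d'}}^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|v\|_{Z_{m,d}}=1$ and put $D=|m-m'|$. The property
\[
\int\rho\,V_ma\le1\quad\text{for all }a\in\A_{m,d}
\]
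is preserved when $\rho\ge0$ is mollified or multiplied by a cutoff. By Fatou's lemma we may therefore replace $\rho_v$ by a nonnegative $\rho\in C_0^\infty(\R^2)$ with this property.

Let $\mathcal C$ be the set of Lipschitz functions $g:\R\to\R$ such that $|\frac12\dot g+m'|\le Ad'$ almost everywhere. Let $g\in\mathcal C$ be smooth, and let $h$ increase smoothly from $0$ to $1$. Put $a=h(\pm(y-g(t)))$, where $\pm$ is the sign of $m'-m$. Then
\[
V_na=\pm2\big(-\tfrac12\dot g-n\big)\,h'\big(\pm(y-g(t))\big).
\]
So $a\in\A_{m,d}$ and $V_ma\ge Dh'(\pm(y-g(t)))$. Letting $h'$ tend to the Dirac mass, we obtain
\begin{equation}\label{chain}
\int_\R\rho(t,g(t))\,dt\le D^{-1}.
\end{equation}
By approximation this holds for all $g\in\mathcal C$.

Now define
\[
b(t,y)=\sup\Big\{\int_{-\infty}^t\rho(t',g(t'))\,dt'\ :\ g\in\mathcal C,\ g(t)=y\Big\}.
\]
By \eqref{chain}, $0\le b\le D^{-1}$. Translating the curves shows that $b$ is Lipschitz. If $|n-m'|\le Ad'$, any curve can be prolonged by a segment of velocity $-2n$, so that
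\[
b(t+r,y-2nr)\ge b(t,y)+\int_0^r\rho(t+r',y-2nr')\,dr',\qquad r>0 .
\]
Hence $V_nb\ge\rho$. If $\varphi\ge0$ is a mollifier, it follows that $D\,(b*\varphi)\in\A_{m',d'}$ and
\[
\int(\rho*\varphi)\,\rho_{v'}\le\int V_{m'}(b*\varphi)\,\rho_{v'}\le D^{-1}\|v'\|^2_{Z_{m',d'}} .
\]
We conclude by letting $\varphi$ tend to the Dirac mass.
\end{proof}

\section{A priori estimates}

In this section $0<T\le1$ and $\delta=\frac1{1600}$. We estimate solutions and differences of solutions simultaneously. Let $u,u_1,u_2$ be solutions on $[0,T]$ which belong to $Y_T$. We consider the two settings
\[
\begin{array}{llll}
\mathrm{(S)}&U=u,& w=u,& s\ge0;\\[1mm]
\mathrm{(D)}&U=\frac12(u_1+u_2),& w=u_1-u_2,& s=\flat.
\end{array}
\]
In both of them we write $\varepsilon=T^\delta\|U\|_{Y_T}$.

\begin{proposition}\label{apriori}
In the settings $\mathrm{(S)}$ and $\mathrm{(D)}$ we have, with constants depending only on $\alpha$ and $s$,
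\begin{align}
\|w\|_{Z^s_T}&\lesssim\|w(0)\|_{B^s}+\varepsilon^{\frac12}\|w\|_{Y^s_T},\label{ap1}\\
\|w\|_{Y^s_T}&\lesssim\big(1+\|U\|_{Z_T}\big)\|w\|_{Z^s_T}+\varepsilon\|w\|_{Y^s_T}.\label{ap2}
\end{align}
\end{proposition}

\subsection{The localized equation}
For $\Lambda=(N,j)$ we set
\[
U_{\ll N}=\sum_{K\le N/32}P_KU,\qquad
U_{lo}^\Lambda=\sum_{K\le N/32}\ \ \sum_{l:\ |\mu_{K,l}-\mu_\Lambda|\le\frac NKN_+^\beta}P_{K,l}U .
\]
Since $P_\Lambda(U_{\ll N}^2)=0$, we have
\begin{equation}\label{para}
\D P_\Lambda w=-F_\Lambda-G^1_\Lambda-G^2_\Lambda,
\end{equation}
where
\[
F_\Lambda=\partial_xP_\Lambda(U_{lo}^\Lambda w),\qquad G_\Lambda^1=\partial_xP_\Lambda\big((U_{\ll N}-U_{lo}^\Lambda)w\big),
\]
and
\[
G_\Lambda^2=\tfrac12\partial_xP_\Lambda\big((u-u_{\ll N})^2\big)\ \text{ in (S)},\qquad
G_\Lambda^2=\partial_xP_\Lambda\big((U-U_{\ll N})w\big)\ \text{ in (D)}.
\]

We write $\Lambda'\approx\Lambda$ if $\Lambda'=(N',j')$ with $N/4\le N'\le4N$ and $|\mu_{\Lambda'}-\mu_\Lambda|\le20N_+^\beta$. On the spectrum of $U_{lo}^\Lambda$ we have $|\xi|\le N/16$ and $|\eta-\mu_\Lambda\xi|\le3NN_+^\beta$. Therefore
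\begin{equation}\label{neigh}
F_\Lambda=\partial_xP_\Lambda(U_{lo}^\Lambda\widetilde w),\qquad P_\Lambda\widetilde w=P_\Lambda w,\qquad\text{where }\ \widetilde w=\sum_{\Lambda'\approx\Lambda}P_{\Lambda'}w .
\end{equation}
We abbreviate $\sy_\Lambda=\sy_\Lambda(w)$ and $\sz_\Lambda=\sz_\Lambda(w)$, and we denote by $\widetilde\sy_\Lambda$ and $\widetilde\sz_\Lambda$ their sums over $\Lambda'\approx\Lambda$. This summation is bounded for each of the norms $|\cdot|_s$. We also write $U_{K,l}=1_TP_{K,l}U$.

\subsection{The trilinear estimate}
A \emph{block} at frequency $N$ is a finite sum $v=\sum_jv_j$ with $v_j\in Y_{N,j}(T)$. Its \emph{size} is
\[
[v]=\Big(\sum_j\|v_j\|_{Y_{N,j}}^2\Big)^{\frac12}.
\]
The following estimate is the heart of the proof.

\begin{proposition}\label{tri}
Let $v_1,v_2,v_3$ be blocks at frequencies $N=N_1\ge N_2\ge N_3=K$. Let $\Delta\ge1$ be such that the sets of slopes in the spectra of two of them are at distance at least $(\Delta-1)N_+^\beta$. Then
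\[
\Big|\int_{\R^3}v_1v_2v_3\Big|\lesssim\gamma(K,N)\,\Delta^{-\frac{99}{100}}\,[v_1][v_2][v_3],\qquad
\gamma(K,N):=T^\delta K_-^\delta K^{-\frac12}K_+^{\frac16}N_+^{-\frac1{40}}.
\]
\end{proposition}

\begin{proof}
We may assume that $N_2\sim N$ and $[v_i]=1$. We write $v_i=\sum_jv_{i,j}$. By almost orthogonality, $\|v_i\|_{L^\infty_tL^2}\lesssim1$ and
\begin{equation}\label{b2}
\|Q_Lv_i\|_{L^2}\lesssim\min\Big(T^{\frac12},\,N_{i,+}^{\frac23}L^{-1}+N_{i,+}^{\frac3{10}}L^{-\frac12}\Big)\lesssim N_{i,+}^{\frac13}L^{-\frac12}.
\end{equation}
Lemma \ref{stri} then gives
\begin{equation}\label{b4}
\|Q_{\le L}v_i\|_{L^4}+\|Q_{<L}v_i\|_{L^4}\lesssim N_{i,+}^{\frac14}\log(2L).
\end{equation}
We decompose according to the largest modulation, $\int v_1v_2v_3=\sum_L(I_L^1+I_L^2+I_L^3)$, where
\begin{gather*}
I_L^1=\int Q_Lv_1\,Q_{\le L}v_2\,Q_{\le L}v_3,\qquad I_L^2=\int Q_{<L}v_1\,Q_Lv_2\,Q_{\le L}v_3,\\
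I_L^3=\int Q_{<L}v_1\,Q_{<L}v_2\,Q_Lv_3 .
\end{gather*}

By \eqref{b2}, $\|Q_Lv_i\|_{L^2}\lesssim T^{\frac14}N_+^{\frac16}L^{-\frac14}$. With \eqref{b4} and H\"older's inequality, this gives the rough bound
\begin{equation}\label{crude}
\Big|\int v_1v_2v_3\Big|\lesssim T^{\frac14}N_+^{\frac23}\le K^{-\frac12}K_+^{\frac16}\cdot T^{\frac14}K_-^{\frac12}N_+ .
\end{equation}
We shall prove that
\begin{equation}\label{fine}
\Big|\int v_1v_2v_3\Big|\lesssim K^{-\frac12}K_+^{\frac16}N_+^{-\frac1{30}}\Delta^{-1}\log^4(2N_+\Delta).
\end{equation}
The proposition follows by taking the geometric mean of \eqref{crude} and \eqref{fine} with weights $\frac1{400}$ and $\frac{399}{400}$.

Put $R=KN_+^\alpha$, and let $c>0$ be a small constant. If $\Delta$ exceeds a large constant, then $|\Omega|\gtrsim R\Delta^2$ by \eqref{theta} and \eqref{res}, so only $L\gtrsim R\Delta^2$ contributes. It is thus enough to treat the terms with $L\gtrsim R\Delta^2$ and, when $\Delta\sim1$, those with $L\le cR$.

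\smallskip
\noindent\textit{Estimate for $L\gtrsim R\Delta^2$.}
We put the factor carrying $Q_L$ in $L^2$ and the other two in $L^4$. If $K\le1$, \eqref{b2} and \eqref{b4} give
\[
|I_L^i|\lesssim N_+^{\frac7{12}}L^{-\frac12}\log^2(2L).
\]
If $K\ge1$, then $L\gtrsim N^{\frac43}$, and hence $\|Q_Lv_i\|_{L^2}\lesssim N_i^{\frac3{10}}L^{-\frac12}$. In this case
\[
|I_L^i|\lesssim\big(N^{\frac{11}{20}}K^{\frac14}+N^{\frac12}K^{\frac3{10}}\big)L^{-\frac12}\log^2(2L).
\]
Both bounds are $\lesssim K_+^{\frac16}N_+^{\frac{19}{30}}L^{-\frac12}\log^2(2L)$. Since $R^{-\frac12}\le K^{-\frac12}N_+^{-\frac23}$, their sum over $L$ satisfies \eqref{fine}.

\smallskip
\noindent\textit{Estimate for $L\le cR$: localization to cells.}
Now $N\ge2$, because $L\ge1$. Let $f_1,f_2,f_3$ be the three factors in any of the integrals $I_L^i$. Thus $f_i=q_i(\sigma/L)v_i$, where $q_i$ belongs to a fixed finite subset of $C_0^\infty([-2,2])$. We claim that
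\begin{equation}\label{cell}
\Big|\int f_1f_2f_3\Big|\lesssim(KN)^{-\frac12}\,\ell\,L^{\frac12}\min\big(\|f_1\|_{L^2},\|f_2\|_{L^2}\big),
\end{equation}
where
\[
\ell=\min\big(K_+^{\frac13}\log N,\ (N/K_+)^{\frac12}\big).
\]
The argument uses only $N_1\sim N_2$, so it suffices to obtain the bound with $\|f_1\|_{L^2}$.

We first group the low-frequency sectors. For $n\in\Z$, let $v_3^n$ be the sum of the $v_{3,l}$ with $nd_N\le\mu_{K,l}<(n+1)d_N$. There are $O(N/K_+)$ of them, so \eqref{widen} and the Cauchy--Schwarz inequality give
\[
\sum_n\|v_3^n\|_{Z_{nd_N,2d_N}}^2\lesssim N/K_+ .
\]
On the other hand, \eqref{transf} and \eqref{b2}, applied to each block $v_3^n$, give
\[
\sum_n\|Q_{\le2L}v_3^n\|_{Z_{nd_N,2d_N}}^2\lesssim K_+^{\frac23}\log^2N .
\]
Choosing the better of the two families, we can write
\begin{equation}\label{gn}
f_3=\sum_nq_3(\sigma/L)g_n,\qquad\sum_n\|g_n\|^2_{Z_{nd_N,2d_N}}\lesssim\ell^2,
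\end{equation}
where $g_n$ has spectrum in $\Sigma(K,nd_N,21d_N)$.

Consider the contribution of $h_2=q_2(\sigma/L)v_{2,j}$ and $h_3=q_3(\sigma/L)g_n$. Since $|\Omega|\le6cR$, \eqref{res} forces $|\theta|\sim N^{\beta-1}$, with constants depending only on $\alpha$. By \eqref{theta} and the smallness of $A\kappa$, the contribution vanishes unless
\begin{equation}\label{sep}
6Ad_N\le|\mu_{N_2,j}-nd_N|\lesssim N^\beta .
\end{equation}
Fix such a pair $(j,n)$, and normalize $\mu_{N_2,j}$ to $0$. By \eqref{theta} again, we may replace $f_1$ by its Fourier restriction $h_1$ to $|\mu|\lesssim N^\beta$. All three functions $h_i$ now have slopes $O(N^\beta)$.

For $p\in\R^2$ let
\[
\chi_p(t,y)=\chi(Lt-p_1)\,\chi(LN^{-\beta}y-p_2),\qquad\text{so that }\int_{\R^2}\chi_p^3\,dp=1 .
\]
Multiplication by $\chi_p$ leaves $\xi$ unchanged, and changes $\tau$ by at most $L$ and $\eta$ by at most $LN^{-\beta}$. As $L\le KN^{2\beta}$, the slopes of $\chi_ph_i$ remain $O(N^\beta)$. Since $\partial_\eta\omega=2\mu$, its modulation remains $O(L)$. For $c$ small we may therefore apply Lemma \ref{LW} to the functions $\chi_ph_i$. After the Cauchy--Schwarz inequality in $p$, we get
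\begin{equation}\label{cell2}
\Big|\int h_1h_2h_3\Big|\lesssim(KN)^{-\frac12}L^{\frac32}\|f_1\|_{L^2}\Big(\int\|\chi_ph_2\|_{L^2}^2\|\chi_ph_3\|_{L^2}^2\,dp\Big)^{\frac12}.
\end{equation}

Next we remove the modulation cutoffs. Fix $\xi$ with $|\xi|\ge K/2$ and a large constant $C$. As a function of $(\tau/L,N^\beta\eta/L)$, the symbol $q_i(\sigma/L)\chi_0(\mu/(CN^\beta))$ has bounded derivatives up to order two. This again follows from $L\lesssim|\xi|N^{2\beta}$. Multiplication by such a symbol is bounded on $H^{-2}(\R^2)$. By Plancherel's theorem,
\[
\|\chi_ph_2\|_{L^2}\lesssim\|\varpi_pv_{2,j}\|_{L^2},\qquad\|\chi_ph_3\|_{L^2}\lesssim\|\varpi_pg_n\|_{L^2},
\]
where $\varpi_p=\varpi(Lt-p_1,LN^{-\beta}y-p_2)$ and $\varpi=(1+|\cdot|^2)^{-1}$. Let $\Phi=\varpi^2*\varpi^2\in L^1(\R^2)$. The integral in $p$ in \eqref{cell2} is then bounded by a multiple of
\[
\int\Phi(Lt',LN^{-\beta}y')\Big(\int\rho_{v_{2,j}}(t,y)\,\rho_{g_n}(t+t',y+y')\,dt\,dy\Big)dt'dy'.
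\]
By \eqref{sep}, translation invariance and Lemma \ref{mirsky}, this is
\[
\lesssim L^{-2}N^\beta\cdot N^{-\beta}\,\|v_{2,j}\|_{Z_{N_2,j}}^2\|g_n\|_{Z_{nd_N,2d_N}}^2 .
\]
Condition \eqref{sep} allows only boundedly many $n$ for each $j$, and conversely. Summing over $(j,n)$ with \eqref{gn} proves \eqref{cell}.

\smallskip
\noindent\textit{Estimate for $L\le cR$: conclusion.}
From \eqref{cell} and \eqref{b2} we obtain
\begin{equation}\label{I12}
|I_L^1|+|I_L^2|\lesssim(KN)^{-\frac12}\ell N^{\frac13},\qquad|I_L^3|\lesssim(KN)^{-\frac12}\ell L^{\frac12}.
\end{equation}
We need a second bound for $I_L^3$. Split its first two factors into pieces $Q_{L_1}v_1$ and $Q_{L_2}v_2$ with $L_1,L_2<L$, and suppose for instance that $L_2\le L_1$. We insert $1=\int\chi(L_2t-p)^3dp$, apply Lemma \ref{LW}, and use
\[
L_2^{\frac12}\|\chi(L_2t-p)Q_{L_2}v_2\|_{L^2}\lesssim\|v_2\|_{L^\infty_tL^2}\lesssim1 .
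\]
By the Cauchy--Schwarz inequality in $p$, the contribution of $(L_1,L_2)$ is
\[
\lesssim(KN)^{-\frac12}(L_1L)^{\frac12}\|Q_{L_1}v_1\|_{L^2}\|Q_Lv_3\|_{L^2}.
\]
With \eqref{b2} this yields
\[
|I_L^3|\lesssim(KN)^{-\frac12}N^{\frac13}\big(K_+^{\frac23}L^{-\frac12}+K_+^{\frac3{10}}\big)\log^2N .
\]
Taking the minimum with the bound in \eqref{I12}, we arrive at
\[
\sum_i|I_L^i|\lesssim(KN)^{-\frac12}\Big(\ell N^{\frac13}+\ell^{\frac12}N^{\frac16}K_+^{\frac13}+N^{\frac13}K_+^{\frac3{10}}\Big)\log^2N .
\]
Geometric means of the two terms defining $\ell$ give $\ell\lesssim K_+^{\frac16}N^{\frac1{10}}\log N$ and $\ell\lesssim N^{\frac15}\log N$. So the bracket is $\lesssim K_+^{\frac16}N^{\frac7{15}}\log N$. There are $O(\log N)$ values of $L$, and \eqref{fine} follows.
\end{proof}

We shall use the proposition together with the elementary bound
\begin{equation}\label{sum}
\sum_{K\le N}K\Big(\frac NK\Big)^{\frac1{100}}K_+^{-\frac23}\gamma(K,N)\le T^\delta N_+^{-\frac1{40}}\sum_{K\le N}K_-^{\frac12}\Big(\frac NK\Big)^{\frac1{100}}\lesssim T^\delta .
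\end{equation}
The expansions of $U$ and $w$ over sectors converge in $L^2([0,T]\times\R^2)$, and blocks are bounded functions. The restriction to finite sums in the definition of a block is therefore harmless below.

\subsection{Estimates for the nonlinear terms}
We begin with the terms which are perturbative. Put $\sg_\Lambda=\|G_\Lambda^1\|_{Y'_\Lambda}+\|G_\Lambda^2\|_{Y'_\Lambda}$.

\begin{lemma}\label{G}
We have $|\sg|_s\lesssim\varepsilon\|w\|_{Y^s_T}$.
\end{lemma}

\begin{proof}
For fixed $N$, the $\ell^2_j$ norm of $\|\partial_xP_{N,j}F\|_{Y'_{N,j}}$ is estimated by testing $F$ against blocks $\sum_j\partial_xP_{N,j}g_j$ of size $\lesssim N$. We apply Proposition \ref{tri} in this dual form.

\smallskip
\noindent\textit{Estimate for $G^1$.}
Fix $N$, a frequency $N'\sim N$ for $w$, a sector $(K,l)$ for $U$, and a dyadic $\Delta\ge N/K$. Put
\[
c_{jj'}=\|\partial_xP_{N,j}(U_{K,l}P_{N',j'}w)\|_{Y'_{N,j}}\quad\text{if }\ \Delta N_+^\beta<|\mu_{N,j}-\mu_{K,l}|\le2\Delta N_+^\beta,
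\]
and $c_{jj'}=0$ otherwise. Let $\Gamma=\Delta K/N\ge1$. By \eqref{theta}, $c_{jj'}=0$ unless $|\mu_{N,j}-\mu_{N',j'}|\lesssim\Gamma N_+^\beta$. So each row and each column has $O(\Gamma)$ nonzero entries. By Proposition \ref{tri},
\[
\|c_{jj'}\|_{\ell^2_j}\lesssim N\gamma(K,N)\Delta^{-\frac{99}{100}}\,\sy_{K,l}(U)\,\sy_{N',j'} .
\]
The Cauchy--Schwarz inequality now gives, for both $p=1$ and $p=2$,
\[
\Big\|\sum_{j'}c_{jj'}\Big\|_{\ell^p_j}\lesssim\Gamma^{\frac12}N\gamma(K,N)\Delta^{-\frac{99}{100}}\,\sy_{K,l}(U)\,\|\sy_{N',j'}\|_{\ell^p_{j'}} .
\]
We have $\sum_{\Delta\ge N/K}\Gamma^{\frac12}N\Delta^{-\frac{99}{100}}\lesssim K(N/K)^{\frac1{100}}$ and $\sum_l\sy_{K,l}(U)\le K_+^{-\frac23}\|U\|_{Y_T}$. The desired bound follows from \eqref{sum}.

\smallskip
\noindent\textit{Estimate for $G^2$ in the setting $\mathrm{(S)}$.}
The two factors have frequencies $N_1\sim N_2\sim M\gtrsim N$. Fix their sectors $\Lambda_1,\Lambda_2$. For dyadic $\Delta\ge1$ there are $O(\Delta M_+/N_+)$ values of $j$ such that $1+M_+^{-\beta}|\mu_{N,j}-\mu_{\Lambda_1}|\in[\Delta,2\Delta)$. Hence
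\[
\sum_j\|\partial_xP_{N,j}(P_{\Lambda_1}u\,P_{\Lambda_2}u)\|_{Y'_{N,j}}\lesssim\sum_\Delta\Big(\frac{\Delta M_+}{N_+}\Big)^{\frac12}N\gamma(N,M)\Delta^{-\frac{99}{100}}\,\sy_{\Lambda_1}\sy_{\Lambda_2}.
\]
The sum in $\Delta$ converges. We sum over the sectors at frequencies $N_1,N_2$ and multiply by $N_+^s$. The result is
\[
\lesssim N_-^{\frac12}\Big(\frac{N_+}{M_+}\Big)^{s+\frac16}M_+^{-\frac1{40}}\,\varepsilon\|u\|_{Y^s_T},
\]
and the sum of this over $M\gtrsim N$ is $\lesssim\varepsilon\|u\|_{Y_T^s}$, uniformly in $N$.

\smallskip
\noindent\textit{Estimate for $G^2$ in the setting $\mathrm{(D)}$.}
Let $M\gtrsim N$ be the frequency of $U$ and $N'$ that of $w$. Then $\max(N,N')\sim M$. Put $K=\min(N,N')$. By Proposition \ref{tri} with $\Delta=1$, the contribution to $N^{-\frac12}\|\sg_{N,j}\|_{\ell^2_j}$ is
\[
\lesssim(NN')^{\frac12}M_+^{-\frac23}\gamma(K,M)\|U\|_{Y_T}\|w\|_{Y^\flat_T}\lesssim K_-^\delta M_-^{\frac12}M_+^{-\frac1{40}}\,\varepsilon\|w\|_{Y_T^\flat}.
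\]
This is summable, uniformly in $N$, both over $N'\sim M\gtrsim N$ and over $N'\lesssim M\sim N$.
\end{proof}

We turn to $F_\Lambda$. In the flux estimate its derivative can be moved to the low frequency, because the weight does not depend on $x$.

\begin{lemma}\label{comm}
Let $v=1_TP_\Lambda w$, and let $\widetilde a$ be as in Lemma \ref{mult}. Then
\[
\Big|\int(1-\widetilde a)\,v\,F_\Lambda\Big|\lesssim\varepsilon\,\widetilde\sy_\Lambda^{\,2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{mult}, $g=(1-\widetilde a)v$ is a block of size $\lesssim\sy_\Lambda$. By \eqref{neigh} and an integration by parts in $x$,
\begin{equation}\label{ibp}
\int gF_\Lambda=-\frac12\int g\,v\,\partial_xU_{lo}^\Lambda+\int g\,[\partial_xP_\Lambda,U_{lo}^\Lambda]\widetilde w .
\end{equation}
If $k$ is the kernel of $\partial_xP_\Lambda$, then
\[
[\partial_xP_\Lambda,U_{lo}^\Lambda]\widetilde w=-\int_0^1\!\!\int_{\R^2}k(h)\,(h\cdot\nabla U_{lo}^\Lambda)(\cdot-rh)\,\widetilde w(\cdot-h)\,dh\,dr .
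\]
We write $h\cdot\nabla=(h_x+\mu_\Lambda h_y)\partial_x+h_y(\partial_y-\mu_\Lambda\partial_x)$. The change of variables preceding \eqref{kernels} shows that
\[
\int|k(h)|\big(|h_x+\mu_\Lambda h_y|+d_N|h_y|\big)\,dh\lesssim1 .
\]
Group the sectors $(K,l)$ occurring in $U_{lo}^\Lambda$ according to $K$ and to the dyadic number $\Delta\lesssim N/K$ for which $1+N_+^{-\beta}|\mu_{K,l}-\mu_\Lambda|\in[\Delta,2\Delta)$. By \eqref{kernels}, each of the operators $\partial_x$ and $d_N^{-1}(\partial_y-\mu_\Lambda\partial_x)$ sends such a group to a block of size $\lesssim K\Delta K_+^{-\frac23}\|U\|_{Y_T}$. All our norms are invariant under spatial translations. Hence Proposition \ref{tri} bounds \eqref{ibp} by a multiple of
\[
\sum_{K\le N}\ \sum_{\Delta\lesssim N/K}K\Delta^{\frac1{100}}K_+^{-\frac23}\gamma(K,N)\|U\|_{Y_T}\,\widetilde\sy_\Lambda^{\,2},
\]
and we conclude with \eqref{sum}.
\end{proof}

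It remains to bound the modulation which $F_\Lambda$ creates. The next lemma plays the role of the $X^{-1,1}$ estimate in \cite{MP}.

\begin{lemma}\label{Fmod}
There is a decomposition $1_TF_\Lambda=F'+F''$ such that
\[
N_+^{-\frac23}\|F'\|_{L^2}+N_+^{-\frac3{10}}\|F''\|_{X^{-\frac12,\infty}}\lesssim\|U\|_{Z_T}\,\widetilde\sz_\Lambda+\varepsilon\,\widetilde\sy_\Lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{bern}, $\sum_l\|U_{K,l}\|_{L^\infty}\lesssim K\|U\|_{Z_T}$. So the frequency $K$ of $U$ contributes to $\|1_TF_\Lambda\|_{L^2}$ at most a multiple of
\[
T^{\frac12}NK\|U\|_{Z_T}\widetilde\sz_\Lambda .
\]
This proves the lemma if $N\le N_0T^{-\frac14}$, where $N_0$ is a large constant. For every $N$, it also takes care of the frequencies $K\le N^{-1}$. We assume from now on that $N>N_0T^{-\frac14}$, so that $N^{-\frac1{150}}\le T^\delta$.

The frequencies $K\ge N^{\frac7{10}}$ are placed in $F''$. By \eqref{dual} and Proposition \ref{tri}, their contribution to $\|F''\|_{X^{-\frac12,\infty}}$ is
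\[
\lesssim\sum_{K\ge N^{7/10}}NK^{-\frac23}\gamma(K,N)\|U\|_{Y_T}\widetilde\sy_\Lambda\lesssim N^{\frac3{10}}\varepsilon\,\widetilde\sy_\Lambda .
\]
We are left with the terms $\partial_xP_\Lambda(U_{K,l}w')$, where $N^{-1}<K<N^{\frac7{10}}$, $w'=1_TP_{\Lambda'}w$ and $\Lambda'=(N',j')\approx\Lambda$.

\smallskip
\noindent\textit{Estimate for $|\mu_{K,l}-\mu_{\Lambda'}|\ge4Ad_{N'}$.}
These terms are placed in $F'$. Bernstein's inequality in $x$ and Lemma \ref{mirsky} give
\[
\|U_{K,l}w'\|_{L^2}^2\lesssim K\int\rho_{U_{K,l}}\,\rho_{w'}\lesssim KN^{-\beta}\,\sz_{K,l}(U)^2\,\sz_{\Lambda'}^2 .
\]
Their total contribution to $\|F'\|_{L^2}$ is therefore
\[
\lesssim N^{1-\frac\beta2}\sum_KK^{\frac12}K_+^{-\frac23}\|U\|_{Z_T}\widetilde\sz_\Lambda\lesssim N^{\frac23}\|U\|_{Z_T}\widetilde\sz_\Lambda .
\]

\smallskip
\noindent\textit{Estimate for $|\mu_{K,l}-\mu_{\Lambda'}|<4Ad_{N'}$.}
Since $A\kappa$ is small, \eqref{theta} shows that $|\theta|\le\Theta/2$. It also shows that the slopes of $w'$ and of the product lie within $N^\beta/16$ of $\mu_{K,l}$. By \eqref{res}, $|\Omega|\ge8R$, where now $R=cKN^\alpha$ with $c$ small. Set $\varphi=Q_{\le R}U_{K,l}$ and write
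\begin{equation}\label{three}
U_{K,l}w'=(Q_{>R}U_{K,l})\,w'+\varphi\,Q_{\le R}w'+\varphi\,Q_{>R}w' .
\end{equation}

The first term is placed in $F'$. Since $R\gtrsim K_+^{\frac43}$, Bernstein's inequality gives
\[
\|Q_{>R}U_{K,l}\|_{L^2_tL^\infty_{x,y}}\lesssim Kd_K^{\frac12}K_+^{\frac3{10}}R^{-\frac12}\sy_{K,l}(U).
\]
We put $w'$ in $L^\infty_tL^2$ and use
\begin{equation}\label{mono}
d_K^{\frac12}N^{-\beta}\le K_+^{\frac13}N^{-\frac23}.
\end{equation}
The total contribution to $\|F'\|_{L^2}$ is
\[
\lesssim N^{\frac13}\sum_{K<N^{7/10}}K^{\frac12}K_+^{-\frac1{30}}\|U\|_{Y_T}\widetilde\sy_\Lambda\lesssim N^{\frac23-\frac1{150}}\|U\|_{Y_T}\widetilde\sy_\Lambda\le N^{\frac23}\varepsilon\,\widetilde\sy_\Lambda .
\]

The other two terms of \eqref{three} are placed in $F''$. As in \eqref{b2}, we have
\begin{gather*}
\|\varphi\|_{X^{\frac12,1}}\lesssim K_+^{\frac13}\log N\;\sy_{K,l}(U),\\
\|Q_{\le R}w'\|_{X^{\frac12,1}}\lesssim N^{\frac13}\log N\;\sy_{\Lambda'},\qquad\|Q_{>R}w'\|_{L^2}\lesssim N^{\frac13}R^{-\frac12}\sy_{\Lambda'} .
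\end{gather*}
The second term of \eqref{three} has modulation at least $4R$. Its $X^{-\frac12,\infty}$ norm is thus bounded by a multiple of $R^{-\frac12}$ times its $L^2$ norm, to which Lemma \ref{xbil} applies. For the third term we test against $L^{-\frac12}Q_Lh$, where $\|h\|_{L^2}=1$ and $h$ has spectrum in $\Sigma(N,\mu_{K,l},N^\beta/16)$. We then apply Lemma \ref{xbil} to $\varphi\,Q_Lh$. In both cases the contribution to $\|F''\|_{X^{-\frac12,\infty}}$ is
\[
\lesssim N\cdot R^{-\frac12}\cdot(Kd_K)^{\frac12}N^{-\beta}\cdot(K_+N)^{\frac13}\log^2N\;\sy_{K,l}(U)\,\sy_{\Lambda'}\lesssim K_+^{\frac23}\log^2N\;\sy_{K,l}(U)\,\sy_{\Lambda'},
\]
by \eqref{mono}. There are $O(\log N)$ values of $K$, so the total is
\[
\lesssim\log^3N\,\|U\|_{Y_T}\widetilde\sy_\Lambda\lesssim N^{\frac3{10}}\varepsilon\,\widetilde\sy_\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
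We apply Lemma \ref{lin} to \eqref{para}. If $v$ and $F$ have spectrum in $\Sigma_\Lambda$, then the $y$-frequencies of $\int vF\,dx$ lie in $[-4Nd_N,4Nd_N]$. We may therefore replace $a$ by $\widetilde a$ in \eqref{flux}. Lemmas \ref{mult} and \ref{comm} give
\[
\sz_\Lambda\lesssim\|P_\Lambda w(0)\|_{L^2}+\varepsilon^{\frac12}\widetilde\sy_\Lambda+(\sy_\Lambda\sg_\Lambda)^{\frac12}.
\]
From \eqref{mod}, \eqref{dual} and Lemma \ref{Fmod} we get
\[
\sy_\Lambda\lesssim(1+\|U\|_{Z_T})\,\widetilde\sz_\Lambda+\varepsilon\,\widetilde\sy_\Lambda+\sg_\Lambda .
\]
It remains to take the norm $|\cdot|_s$, and to use Lemma \ref{G} and the inequality $|(\sy\sg)^{\frac12}|_s\le|\sy|_s^{\frac12}|\sg|_s^{\frac12}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The equation and all our norms are invariant under time translations and under the reflection $(t,x,y)\mapsto(-t,-x,-y)$. For the flux norm, the latter is seen by replacing $a$ with $1-a(-t,-y)$. By Lemma \ref{mult}, restriction to a subinterval increases the $Y_T$ norm at most by a constant factor. By the triangle inequality, the class $Y_T$ is stable under concatenation of finitely many intervals.

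\subsection{Uniform bounds for smooth solutions}\label{smooth}
We use the following classical result of the energy method, which relies only on $S(t)$ being a unitary group of Fourier multipliers (see \cite{IN}). For $u_0\in H^\infty(\R^2)$, equation \eqref{duh} has a unique maximal solution $u\in C([0,T^*);H^\infty)$, and $T^*<\infty$ implies $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$.

Let $u_0\in\mathcal H^\infty$. By \eqref{duh}, $\partial_x^{-1}u\in C([0,T^*);H^\infty)$. The mass is clearly conserved. The function $v=\partial_x^{-1}\partial_yu$ satisfies $\D v=-u\partial_yu$ in the Duhamel sense, and therefore
\[
\frac12\frac d{dt}\mathcal K(u)=-\int u\,\partial_xu\,D_x^\alpha u-\int u\,\partial_yu\,v=\frac16\frac d{dt}\int u^3 .
\]
So the energy is conserved too.

\begin{lemma}\label{unif}
For $r\ge1$ there are $T(r)\in(0,1]$ and $C(r)$ with the following property. If $u_0\in\mathcal H^\infty$ and $\|u_0\|_E\le r$, then $T^*>T(r)$ and
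\[
\|u\|_{L^\infty(0,T(r);E)}+\|u\|_{Y_{T(r)}}\le C(r).
\]
\end{lemma}

\begin{proof}
By \eqref{bern}, the $B^s$ norms of $u(t)$ and $\partial_x(u^2)(t)$ are locally bounded on $[0,T^*)$ for all $s\ge0$. By \eqref{L1L2}, $\|u\|_{Y^s_T}$ is thus finite for $T<T^*$. Put $n(T)=\|u\|_{Y_T}$. We apply \eqref{ap1} and then \eqref{ap2}, with $s=\frac23$. This gives $C_1\ge1$ such that, for $T\le1$,
\begin{equation}\label{boot}
T^\delta n(T)^3\le1\quad\Longrightarrow\quad n(T)\le C_1r^2 .
\end{equation}
Next, \eqref{L1L2} gives $C_2\ge1$, independent of $u$, such that
\[
n(h)\le C_2r+C_uh,\qquad n(T+h)\le C_2n(T)+C_uh .
\]
Here $C_u$ is uniform on compact subintervals of $[0,T^*)$. Choose $T_0\le1$ with $T_0^\delta(C_1C_2r^2+1)^3\le1$. Given $T<\min(T_0,T^*)$, we divide $[0,T]$ into steps of length $h\le1/C_u$ and use \eqref{boot} after each step. We obtain $n(T)\le C_1r^2$.

Now apply Proposition \ref{apriori} with $s=5$. After decreasing $T_0$ in terms of $r$ only, the terms containing $\varepsilon$ can be absorbed. Hence $\|u(t)\|_{B^5}$ is bounded on $[0,\min(T_0,T^*))$. By \eqref{bern}, so are the norms $\|\partial_x^ku(t)\|_{L^\infty}$ for $k\le3$.

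To control the $y$-derivatives we use
\[
\D u_y=-\partial_x(uu_y),\qquad\D u_{yy}=-\partial_x(uu_{yy})-\partial_x(u_y^2).
\]
The energy estimate for the first equation bounds $u_y$ in $H^{2,0}$. Moreover,
\[
\|u_y^2\|_{H^{2,0}}\lesssim\|u_y\|_{L^\infty}\|u_y\|_{H^{2,0}},\qquad\|u_y\|_{L^\infty}\lesssim\|u_y\|_{H^{1,0}}+\|u_{yy}\|_{H^{1,0}} .
\]
The energy estimate for the second equation and Gronwall's lemma then bound $u_{yy}$ in $H^{1,0}$. Thus $\nabla u$ is bounded on $[0,\min(T_0,T^*))$, and $T^*>T_0$.

We take $T(r)=T_0/2$. By \eqref{bern}, $\|u(t)\|_{L^3}\lesssim\|u(t)\|_B\lesssim r^2$ on $[0,T(r)]$. The bound in $E$ follows from the conservation laws and the identity
\begin{equation}\label{norm}
\|u\|_E^2=\|u\|_{L^2}^2+2\mathcal E(u)+\frac13\int u^3 .
\end{equation}
\end{proof}

\subsection{A Lipschitz bound with a low-frequency weight}\label{lip}
Let $u_1,u_2$ be solutions on $[0,T]$ which belong to $Y_T$. Put $w=u_1-u_2$ and assume that $\|w(0)\|_{B^\flat}<\infty$. This holds in particular if the two initial data have the same low frequencies in $x$, which is the situation considered in \cite{MP}.

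Let $T'\le\min(T,1)$. We first check that $\|w\|_{Y^\flat_{T'}}$ is finite. For the frequencies $N\ge1$ this follows from $w\in Y_T$. For $N\le1$, \eqref{L1L2} gives
\[
\Big(\sum_j\sy_{N,j}(w)^2\Big)^{\frac12}\lesssim N^{\frac12}\|w(0)\|_{B^\flat}+N\|u_1^2-u_2^2\|_{L^\infty_TL^2},
\]
and the last norm is finite because $E\hookrightarrow L^4$. If $T'$ is small in terms of $\|u_1\|_{Y_T}+\|u_2\|_{Y_T}$, Proposition \ref{apriori} in the setting (D) now yields
\begin{equation}\label{Lip}
\|u_1-u_2\|_{Y^\flat_{T'}}\le C\,\|u_1(0)-u_2(0)\|_{B^\flat},
\end{equation}
where $C$ depends on the same quantity. Iterating \eqref{Lip} for equal data proves the uniqueness statement of Theorem \ref{main}.

\subsection{Local well-posedness}
The remaining local assertions follow from uniqueness by compactness.

\begin{lemma}\label{weak}
Let $u_n$ be solutions on $[0,T]$ which are bounded in $L^\infty(0,T;E)\cap Y_T$, and suppose that $u_n(0)\rightharpoonup u_0$ in $E$. Then there is a solution $u\in Y_T$ with data $u_0$ and the same bounds, and $u_n(t_n)\rightharpoonup u(t)$ in $E$ whenever $t_n\to t$.
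\end{lemma}

\begin{proof}
By \eqref{duh}, the functions $S(-t)u_n(t)$ are uniformly Lipschitz with values in $H^{-1,0}$. They are also bounded in $E$. Ascoli's theorem for the weak topology gives a subsequence which converges in the stated sense to some $u$.

Since $E\hookrightarrow H^{\frac13}(\R^2)\cap L^4$, we have $u_n(t)\to u(t)$ in $L^2_{loc}$ and $u_n(t)^2\rightharpoonup u(t)^2$ in $L^2$. So $u$ satisfies \eqref{duh}. The $Y_T$ norm is built by sums and suprema from seminorms which are continuous on $L^2([0,T]\times\R^2)$. It is therefore weakly lower semicontinuous, and $u\in Y_T$. By Subsection \ref{lip}, the limit does not depend on the subsequence.
\end{proof}

Let $\|u_0\|_E<r$, and approximate $u_0$ strongly in $E$ by elements of $\mathcal H^\infty$. Lemmas \ref{unif} and \ref{weak} produce a solution $u\in Y_{T(r)}$.

We next prove the conservation laws. Fix $t_0$. By uniqueness, $u$ coincides on an interval to the right of $t_0$, of length independent of $t_0$, with the weak limit of smooth solutions $u_n$ such that $u_n(t_0)\to u(t_0)$ in $E$. Hence the mass of $u$ is nonincreasing. By the reflection symmetry it is constant. It follows that $u_n(t)\to u(t)$ in $L^2$, and so in $L^3$ by the $L^4$ bound. The lower semicontinuity of $\mathcal K$ now shows that $\mathcal E(u)$ is nonincreasing. By reflection it is constant as well.

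Finally, let $u_n$ be the solutions associated with any sequence of data converging strongly to $u_0$, and let $t_n\to t$. By Lemma \ref{weak}, $u_n(t_n)\rightharpoonup u(t)$ in $E$. By conservation of mass, the convergence is strong in $L^2$, hence in $L^3$. By conservation of energy and \eqref{norm}, it is strong in $E$. Taking $u_n=u$ shows that $u\in C([0,T(r)];E)$. The general case gives the continuity of the flow map.

\subsection{Global solutions}
For completeness we prove \eqref{GN}. Bernstein's inequality in $x$ and the Gagliardo--Nirenberg inequality in $y$ give
\[
\|P_Nf\|_{L^3}\lesssim N^{\frac16}\|P_Nf\|_{L^2}^{\frac56}\|\partial_yP_Nf\|_{L^2}^{\frac16}
\lesssim N^{\frac13}\min\big(\|f\|_{L^2},N^{-\beta}\mathcal K(f)^{\frac12}\big)^{\frac56}\mathcal K(f)^{\frac1{12}} .
\]
Summing over $N$ and taking the cube yields \eqref{GN}.

If $\alpha>\frac43$, the exponent of $\mathcal K$ in \eqref{GN} is less than $1$. If $\alpha=\frac43$, then
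\[
\mathcal E(u)\ge\frac12\Big(1-\frac{C_{4/3}}3\|u\|_{L^2}\Big)\mathcal K(u).
\]
In cases $i)$ and $ii)$, the conservation laws therefore bound $\|u(t)\|_E$ independently of $t$, and locally uniformly with respect to $u_0$. The local result can then be iterated with a fixed time step, in both directions of time. Continuity of the flow and persistence in $\mathcal H^\infty$ carry over from one step to the next. In case $i)$ so does the weak continuity given by Lemma \ref{weak}. The proof of Theorem \ref{main} is complete. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Lemma \ref{LW}}
We use the Cauchy--Schwarz inequality along fibres followed by a change of variables, in the spirit of Koch and Steinerberger \cite{KS}.

Write the integral in Fourier variables and replace each $\widehat f_i$ by its modulus. After splitting the domain, relabelling and changing signs, we may assume that
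\[
\xi_1=p,\quad\xi_2=-q,\quad\xi_3=-k,\qquad k=p-q\le q,
\]
with $p\in[N/2,2N]$ and $k\in[K/2,2K]$. These conditions define a convex set of pairs $(p,q)$. With $\mu=\mu_3$, \eqref{theta} gives $\mu_1=\mu+\theta q$ and $\mu_2=\mu+\theta p$. Hence $d\eta_1d\eta_2=pqk\,d\mu\,d\theta$. Moreover $\Omega=kG_0-pqk\theta^2$, where
\begin{equation}\label{G0}
G_0(p,q)=\frac{p^{\alpha+1}-q^{\alpha+1}-k^{\alpha+1}}k=(\alpha+1)\int_0^1\big((q+rk)^\alpha-(rk)^\alpha\big)\,dr .
\end{equation}
Since $\alpha\ge1$, this formula shows that
\begin{equation}\label{G1}
G_0\sim N^\alpha,\qquad\partial_pG_0\ge0,\qquad\partial_qG_0\ge0,\qquad(\partial_p+\partial_q)G_0\lesssim N^{\alpha-1}.
\end{equation}

Put $\lambda=\sigma_1+\sigma_2+\sigma_3=-\Omega$, so that $|\lambda|\le3c_0KN^\alpha$. For $c_0$ small, $G=G_0+\lambda/k$ is $\sim N^\alpha$, and $\theta=\pm(G/(pq))^{\frac12}$ has size $N^{\beta-1}$. We fix the sign and use $\sigma_3$ as a variable in place of $\theta$. The measure becomes
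\[
(2|\theta|)^{-1}\,dp\,dq\,d\mu\,d\sigma_1\,d\sigma_2\,d\sigma_3 .
\]
We claim that for fixed $\lambda$ and nonnegative $F_i\in L^2(\R^2)$,
\begin{equation}\label{A3}
\mathcal I:=\int F_1(p,\mu\pm\mathsf a)\,F_2(q,\mu\pm\mathsf b)\,F_3(p-q,\mu)\,dp\,dq\,d\mu\lesssim N^{\frac{1-\beta}2}\prod_i\|F_i\|_{L^2},
\end{equation}
where $\mathsf a(p,q)=(qG/p)^{\frac12}$ and $\mathsf b(p,q)=(pG/q)^{\frac12}$.

The lemma follows from \eqref{A3}. Indeed, $|\theta|^{-1}$ contributes $N^{1-\beta}$. Returning from the measure $d\xi\,d\mu$ to $d\xi\,d\eta$ in the three norms contributes $(N^2K)^{-\frac12}$. The Cauchy--Schwarz inequality in the $\sigma_i$ contributes $\prod L_i^{\frac12}$.

Since $|p-q|\le2K$, almost orthogonality allows us to assume in \eqref{A3} that $p$ and $q$ lie in one interval of length $O(K)$. The domain remains convex. We apply the Cauchy--Schwarz inequality first in $(k,\mu)$ and then in the remaining variable:
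\[
\mathcal I^2\le\|F_3\|_{L^2}^2\int F_1^2\big(p,\mu\pm\mathsf a(p,q)\big)\,F_2^2\big(q',\mu\pm\mathsf b(p',q')\big)\,dk\,d\mu\,dp\,dq' .
\]
Here $q=p-k$ and $p'=q'+k$, and both $(p,q)$ and $(p',q')$ lie in the domain. For fixed $(p,q')$, the variable $k$ ranges over an interval. On it we consider
\[
\Psi(k)=\mathsf b(q'+k,q')-\mathsf a(p,p-k).
\]
Differentiating, we find
\[
2\Psi'(k)=\Big[\frac{\mathsf b}p+\frac{\mathsf b}G\Big(\partial_pG_0-\frac\lambda{k^2}\Big)\Big](p',q')+\Big[\frac{\mathsf a}q+\frac{\mathsf a}G\Big(\partial_qG_0+\frac\lambda{k^2}\Big)\Big](p,q).
\]
By \eqref{G1}, the terms without the factor $\lambda/k^2$ add up to at least a multiple of $N^{\beta-1}$. The two remaining terms nearly cancel. Indeed, $p'/q'$ and $q/p$ lie in $[\frac12,2]$ and equal $1+O(K/N)$. The two points have the same value of $k$, so $|G(p',q')-G(p,q)|\lesssim KN^{\alpha-1}$ by \eqref{G1}. Therefore
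\[
\frac{|\lambda|}{k^2}\Big|\frac{\mathsf b}G(p',q')-\frac{\mathsf a}G(p,q)\Big|\lesssim\frac{c_0N^\alpha}K\cdot N^{-\beta}\frac KN=c_0N^{\beta-1}.
\]
For $c_0$ small we conclude that $\Psi'\gtrsim N^{\beta-1}$. Thus the map
\[
(k,\mu)\mapsto\big(\mu\pm\mathsf a(p,p-k),\ \mu\pm\mathsf b(q'+k,q')\big)
\]
is injective, and its Jacobian has modulus $\gtrsim N^{\beta-1}$. Changing variables proves \eqref{A3}. \qed

\end{document}
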